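\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cI{{\mathcal I}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\bb{{\mathbf b}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}

\begin{document}

\title[Small values of generic ternary forms]{Mean values of Dirichlet polynomials and small values of generic ternary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $\alpha_2>0$ and almost every $\alpha_3>0$, the least value of $|x_1^2+\alpha_2x_2^2-\alpha_3x_3^2|$ at nonzero integer points of size at most $N$ is $N^{-1+o(1)}$. Bourgain obtained this exponent under the Lindel\"of hypothesis, and the exponent $2/5$ without it. We also remove the Lindel\"of hypothesis from Schindler's generalisation to higher degree. The proofs use Vojta's height inequality, recently established in a preprint of OpenAI.
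\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the rate at which an indefinite ternary quadratic form approaches zero on the integers. For such a form $Q$ write
$$m_Q(N)=\min\{|Q(x)| \ : \ x\in \Z^3,\ 0<\max|x_i|\le N\}.$$
Margulis' solution~\cite{Mar} of the Oppenheim conjecture shows that $m_Q(N)\to 0$ unless $Q$ is proportional to a rational form. About $N^3$ points are competing, and the values have size up to $N^2$, so for a typical form one expects
\begin{align}
\label{eq:expected}
m_Q(N)=N^{-1+o(1)}.
\end{align}
This is known for almost all forms in the full space of coefficients, see~\cite{AM,GGN,GK}. For individual forms, homogeneous dynamics gives a small power of $N$ under a Diophantine condition~\cite{LMWY}.

Bourgain~\cite{Bou} studied the intermediate problem in which
\begin{align}
\label{eq:Q}
Q(x)=x_1^2+\alpha_2x_2^2-\alpha_3x_3^2,
\end{align}
the coefficient $\alpha_2>0$ is arbitrary and only $\alpha_3$ is generic. He proved that $m_Q(N)\ll N^{-1+o(1)}$ for almost all $\alpha_3$ if the Lindel\"of hypothesis holds, and unconditionally that
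\begin{align}
\label{eq:bou}
m_Q(N)\ll N^{-2/5+o(1)}.
\end{align}
We know of no improvement of~\eqref{eq:bou} in the literature. Our aim is to prove~\eqref{eq:expected} for Bourgain's family without the Lindel\"of hypothesis.

Taking logarithms converts the problem into one about integrals of the shape
\begin{align}
\label{eq:mixed}
\int_{0}^{T}\left|\sum_{x_1,x_2\asymp N}(x_1^2+\alpha_2x_2^2)^{it}\right|^2\left|\sum_{x_3\asymp N}x_3^{-2it}\right|^2dt,
\end{align}
with $T$ almost as large as $N^3$. The Lindel\"of hypothesis disposes of the second factor pointwise, and~\eqref{eq:bou} comes from using large values estimates in its place. We keep the two factors together. A bound for~\eqref{eq:mixed} is then a statement about spacing: it should be rare for many rational points of height $N$ to lie within $N^{-3}$ of one of the ellipses
\begin{align}
\label{eq:ellipse}
u^2+\alpha_2v^2=c.
\end{align}
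Our tool for proving this is the following inequality.

\begin{theorem}
\label{thm:vojta}
Let $X$ be a smooth, projective, geometrically irreducible variety over $\Q$ with canonical class $K_X$. Let $A$ be an ample divisor and $\eps>0$. There is a proper Zariski closed set $Z\subset X$ such that the logarithmic heights satisfy
$$h_{K_X}(y)\le \eps h_A(y)+O(1), \qquad y\in X(\Q)\setminus Z.$$
\end{theorem}

This is the case of rational points and empty divisor in Vojta's conjecture, see~\cite[Conjecture~3.4.3]{Voj1} and~\cite[Conjecture~2.3]{Voj2}. A proof of the conjecture is given in the preprint~\cite{OAI} of December 2026. All of our main results depend on Theorem~\ref{thm:vojta}, which we use as a black box. A reader who prefers to await the verification of~\cite{OAI} should regard them as conditional on it. Everything else that we use is classical.

We apply Theorem~\ref{thm:vojta} twice. The first application shows that the rational points close to~\eqref{eq:ellipse} lie on an algebraic curve of bounded degree. This is not enough by itself, since the curve changes with $c$ and may well carry many points. The second shows that if a curve carries $K$ points, then at most of them its tangent line has height at most $N^{2+o(1)}/K$. That line must also be nearly tangent to the ellipse. An elementary count shows that only $N^{3+o(1)}/K$ points admit such a line, and this is exactly the saving required. No classification of the auxiliary curves is needed.

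The spacing estimate loses a factor $N^{o(1)}$, so it does not immediately produce solutions. We recover the loss by giving $x_3$ an extra factor of size $N^{\eps}$, for which Weyl's method provides a power saving.

Several of these steps have precedents. Covering rational points near a curve by algebraic curves goes back to Bombieri and Pila~\cite{BP} and Heath-Brown~\cite{HB}, and passing to rational tangent lines to Huxley~\cite{Hux}. Using fibre powers to obtain uniformity is due to Caporaso, Harris and Mazur~\cite{CHM}, and Silverman~\cite{Sil} extracted gcd bounds from Vojta's conjecture on blow-ups. Inequalities of Vojta's type have recently been applied to long tuples of solutions of other counting problems in~\cite{Rad,Tor}. The use of a short factor is familiar from the work of Matom\"aki and Radziwi\l\l~\cite{MR}.

\section{Mean values of Dirichlet polynomials}
\label{sec:mean}
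Let $F(u,v)$ be a real binary form of degree $k\ge 2$. We call $F$ \emph{nondegenerate} if it takes a positive value and is not a constant multiple of a power of a linear form. No directional derivative of such a form vanishes identically, so
$$\psi(u/v)=\frac{F_u(u,v)}{F_v(u,v)}$$
defines a nonconstant rational function $\psi$. We may therefore fix a closed square $\cR\subset\R^2$, of side at most $1$, on which
\begin{align}
\label{eq:square}
F>0, \qquad uv\ne 0, \qquad F_v\ne 0, \qquad \psi'(u/v)\ne 0.
\end{align}
Define
$$\cP(N)=\left\{\left(\frac{x_1}{x_3},\frac{x_2}{x_3}\right)\in\cR \ : \ x_i\in\Z,\ \gcd(x_1,x_2,x_3)=1,\ N\le x_3<2N\right\}.$$
For large $N$ we have $|\cP(N)|\asymp N^3$. Let
$$E(N,\delta)=|\{(P,P')\in\cP(N)^2 \ : \ |F(P)-F(P')|\le \delta\}|.$$

\begin{theorem}
\label{thm:spacing}
Suppose $F$ is nondegenerate and $\cR$ satisfies~\eqref{eq:square}. For $N\ge 2$ and $\delta>0$,
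$$E(N,\delta)\ll (N^3+\delta N^6)N^{o(1)}.$$
\end{theorem}

For $\delta\le 1$ both terms are necessary, the first because of the diagonal and the second by the pigeonhole principle. No Diophantine condition is imposed on the coefficients of $F$. Majorising by the Fej\'er kernel gives the corresponding mean value estimate.

\begin{cor}
\label{cor:mean}
With $F$ and $\cR$ as above, for $T\ge 1$ and complex numbers $|c_P|\le 1$,
$$\int_0^T\left|\sum_{P\in\cP(N)}c_PF(P)^{it}\right|^2dt\ll (TN^3+N^6)N^{o(1)}.$$
\end{cor}

\section{Small values of ternary forms}
\label{sec:small}
\begin{theorem}
\label{thm:general}
Let $F$ be a nondegenerate real binary form of degree $k\ge 2$ and $\cI\subset(0,\infty)$ a compact interval. There is a constant $C$, and for each $\eps>0$ a number $\eta>0$, with the following property. For all $\beta\in\cI$ outside a set of measure $O(N^{-\eta})$, the inequalities
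\begin{align}
\label{eq:general}
|F(x_1,x_2)-\beta x_3^k|\le N^{k-3+\eps}, \qquad C^{-1}N\le |x_1|,|x_2|,|x_3|\le CN,
\end{align}
have a solution in integers. Moreover, for almost all $\beta\in\cI$ they have a solution for every sufficiently large $N$.
\end{theorem}

The exponent $k-3$ is optimal. Indeed, with $-\eps$ in place of $\eps$, each of the $O(N^3)$ points would account for a set of $\beta$ of measure $O(N^{-3-\eps})$. For the diagonal forms $F=x_1^k-\alpha_2x_2^k$, Schindler~\cite{Sch} obtained the exponent $k-3$ under the Lindel\"of hypothesis and $k-12/5$ unconditionally. The case $k=2$ settles Bourgain's problem.

\begin{theorem}
\label{thm:oppenheim}
Let $\alpha_2>0$. For almost all $\alpha_3>0$, the form~\eqref{eq:Q} satisfies
$$\lim_{N\to\infty}\frac{\log m_Q(N)}{\log N}=-1.$$
\end{theorem}

Bourgain also considered approximation to all real numbers in a growing interval simultaneously. That question requires a much smaller exceptional set than Theorem~\ref{thm:general} provides, and we do not address it.

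\section{Preliminary results}
\label{sec:prelim}
From now on $F$ and $\cR$ are fixed and $N$ is large. Implied constants may depend on $F$, $\cR$, $\cI$, $\eps$ and the other fixed data of each statement. A bound containing $N^{o(1)}$ holds with every fixed positive exponent in place of $o(1)$. A point $P=(u,v)\in\cP(N)$ is always written with its coprime coordinates $x_1,x_2,x_3$, so that $|x_i|\asymp N$.

We first count the points lying on a line of small height which is nearly tangent to a level curve of $F$.

\begin{lemma}
\label{lem:count}
Fix $C_1\ge 1$. For $0<L\le N^3$, let $\cE(L)$ be the set of $P\in\cP(N)$ for which some $(\ell_1,\ell_2,\ell_3)\in\Z^3$ satisfies
\begin{align}
\label{eq:Edef}
\ell_1x_1+\ell_2x_2+\ell_3x_3=0, \quad 0<|\ell_2|\le L, \quad \left|\ell_1-\psi\!\left(\frac{x_1}{x_2}\right)\ell_2\right|\le \frac{C_1}{N}.
\end{align}
Then $|\cE(L)|\ll LN^{1+o(1)}$.
\end{lemma}

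\begin{proof}
By~\eqref{eq:Edef} and Euler's identity $uF_u+vF_v=kF$,
$$\ell_1x_1+\ell_2x_2=\ell_2x_3\frac{kF(P)}{F_v(P)}+O(1).$$
The left side is therefore a nonzero multiple of $x_3$ of size $O(N^4)$. By the divisor bound, $x_1,x_2,\ell_1,\ell_2$ determine $x_3$ in $N^{o(1)}$ ways. It remains to count these quadruples.

Write
$$(x_1,x_2)=g(y_1,y_2), \qquad (\ell_1,\ell_2)=h(m_1,m_2),$$
with $g,h\ge 1$ and $\gcd(y_1,y_2)=\gcd(m_1,m_2)=1$. Restrict $|y_2|$, $|m_2|$ and $h$ to dyadic ranges beginning at $Y$, $M$ and $U$. Then $Y\ll N$, $MU\le L$ and
\begin{align}
\label{eq:fractions}
\left|\frac{m_1}{m_2}-\psi\!\left(\frac{y_1}{y_2}\right)\right|\le \theta, \qquad \theta=\frac{C_1}{NMU}.
\end{align}
By~\eqref{eq:square}, the fraction $y_1/y_2$ lies in a fixed compact interval on which $|\psi'|\asymp 1$. Hence there are $O(Y^2)$ values of $\psi(y_1/y_2)$, with gaps $\gg Y^{-2}$. Likewise there are $O(M^2)$ fractions $m_1/m_2$, with gaps $\gg M^{-2}$. Fixing either fraction first, we see that the number of solutions of~\eqref{eq:fractions} is
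$$\ll \min\{Y^2(1+\theta M^2),\ M^2(1+\theta Y^2)\}\le YM+\theta Y^2M^2.$$
There are $O(NU/Y)$ choices for $g$ and $h$, so the number of quadruples in these ranges is
$$\ll NMU+YM\ll NL.$$
Summing over the $O((\log N)^3)$ dyadic ranges proves the lemma.
\end{proof}

The next estimate supplies the cancellation from the short factor.

\begin{lemma}
\label{lem:weyl}
Let $\xi$ be a fixed smooth function of compact support on $\R$ and let $B\ge 1$. For $J\ge 2$ put $\lambda_j=k\log(j/J)$. There is $\eta=\eta(B)>0$ such that
$$\sum_{j\ge 1}\frac{k}{j}\xi(\lambda_j)e^{it\lambda_j}-\int_{\R}\xi(\lambda)e^{it\lambda}d\lambda\ll J^{-\eta}, \qquad |t|\le J^B.$$
\end{lemma}

\begin{proof}
Only $j\asymp J$ contribute. Comparing the sum with the integral bounds the difference by $O((1+|t|)/J)$, which suffices for $|t|\le J^{1/2}$. For $J^{1/2}<|t|\le J^B$ the integral is $O(J^{-1/2})$. In this range van der Corput's derivative tests~\cite[Chapter~V]{Tit} give
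$$\sum_{J_1<j\le J_2}j^{ikt}\ll J^{1-\eta}, \qquad J_1,J_2\asymp J,$$
for some $\eta=\eta(B)>0$. The sum in the statement is then $O(J^{-\eta})$ by partial summation.
\end{proof}

\section{Vojta's inequality in families}
\label{sec:families}
The letter $w$ runs over the places of $\Q$, with the usual absolute values $|\cdot|_w$. For $y\in\Q^n$, let $H(y)$ be the largest absolute value of a numerator or denominator of a coordinate of $y$, written in lowest terms. We begin by restating Theorem~\ref{thm:vojta} in terms of Jacobians.

\begin{lemma}
\label{lem:jacobian}
Let $Y\subseteq\A^n$ be a smooth, geometrically irreducible, locally closed subvariety over $\Q$ of dimension $m\ge 1$, and let $\omega$ be a nowhere vanishing regular $m$-form on $Y$. Let $\cF$ be a finite set of $m$-tuples $f=(f_1,\dots,f_m)$ of regular functions on $Y$. Define $J_f$ by $df_1\wedge\dots\wedge df_m=J_f\,\omega$, and put
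$$\Lambda(y)=\prod_w\max_{f\in\cF}\frac{|J_f(y)|_w}{\prod_{i}\max\{1,|f_i(y)|_w\}^2}, \qquad y\in Y(\Q).$$
For every $\eps>0$ there is a polynomial $R$, not identically zero on $Y$, such that
$$\Lambda(y)\ll H(y)^{\eps} \quad \text{whenever} \quad R(y)\ne 0.$$
\end{lemma}

\begin{proof}
The coordinates and the functions $f_i$ together embed $Y$ in a product of projective lines. Resolving the singularities of the closure, we obtain a smooth projective variety $X$ containing $Y$ as an open set, on which every $f\in\cF$ extends to a morphism $X\to(\P^1)^m$.

Fix an adelic metric $\|\cdot\|_w$ on $K_X$, as in~\cite[Section~2.7]{BG}. Then
$$h_{K_X}(y)=-\sum_w\log\|\omega(y)\|_w+O(1), \qquad y\in Y(\Q).$$
Give $K_{\P^1}$ the adelic metric $\|dt\|_w=\max\{1,|t|_w\}^2$. Pulling back differential forms defines a morphism of line bundles $f^*K_{(\P^1)^m}\to K_X$. Since $X$ is projective, its norm at $w$ is bounded by a constant $c_w$, and we may take $c_w=1$ for all but finitely many $w$. Thus
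$$|J_f(y)|_w\|\omega(y)\|_w\le c_w\prod_i\max\{1,|f_i(y)|_w\}^2, \qquad f\in\cF.$$
Taking the maximum over $f$ and the product over $w$ gives
$$\log\Lambda(y)\le h_{K_X}(y)+O(1).$$
Let $A$ be very ample on $X$. On a dense open subset of $Y$, the corresponding embedding is given by polynomials in the affine coordinates, so there $h_A(y)\ll 1+\log H(y)$. By Theorem~\ref{thm:vojta}, the required bound holds outside a proper closed subset of $Y$. Choose $R$ vanishing on this subset but not on $Y$.
\end{proof}

We need a version that is uniform in parameters $\bb=(b_1,\dots,b_s)$, both for the plane and for plane curves. Fix $e\in\{1,2\}$ and $W\in\Z[\bb,u,v]$, where $W=0$ if $e=2$. Let $V_\bb\subseteq\A^2$ be the zero set of $W(\bb,u,v)$. Let $V^\circ_\bb$ be the open subset on which $uv\ne 0$ and, if $e=1$, also $W_v\ne 0$. If $e=1$, call $\bb$ \emph{good} when $W(\bb,u,v)$ is absolutely irreducible and involves $v$. If $e=2$, every $\bb$ is good.

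Fix also a finite set $\Phi$ of $e$-tuples of elements of $\Z[\bb,u^{\pm1},v^{\pm1}]$. For $\phi\in\Phi$, let $J_\phi$ be its Jacobian along $V_\bb^\circ$, that is,
$$J_\phi=\frac{\partial(\phi_1,\phi_2)}{\partial(u,v)} \quad \text{if } e=2, \qquad J_\phi=\phi_u-\frac{W_u}{W_v}\phi_v \quad \text{if } e=1.$$
For $\bb\in\Z^s$ and $P\in V^\circ_\bb(\Q)$ define
\begin{align}
\label{eq:Gamma}
\Gamma(\bb,P)=\prod_w\max_{\phi\in\Phi}\frac{|J_\phi(\bb,P)|_w}{\prod_i\max\{1,|\phi_i(\bb,P)|_w\}^2}.
\end{align}

\begin{lemma}
\label{lem:family}
For any $C\ge 1$ and $\eps>0$ there is an integer $\Delta$ with the following property. Suppose $N\ge 2$ and $\bb\in\Z^s$ is good with $H(\bb)\le N^C$. Then there is a polynomial in $\C[u,v]$ of degree at most $\Delta$, not identically zero on $V_\bb$, which vanishes on the set
$$\cS=\{P\in V_\bb^\circ(\Q) \ : \ H(P)\le N^C,\ \Gamma(\bb,P)\ge N^{\eps}\}.$$
\end{lemma}

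\begin{proof}
Suppose not. Then for each $n\ge 1$ there are $N_n$ and $\bb_n$ whose set $\cS_n$ satisfies
\begin{align}
\label{eq:dense}
G|_{\cS_n}=0,\ \deg G\le n \quad \Longrightarrow \quad G|_{V_{\bb_n}}=0
\end{align}
for all $G\in\C[u,v]$. Taking $G\in\C[u]$ shows that $|\cS_n|>n$, and hence $N_n\to\infty$.

Pass to an infinite subsequence for which the Zariski closure $B$ of the points $\bb_n$ is minimal. Then $B$ is geometrically irreducible and defined over $\Q$, and each nonempty open subset of $B$ contains $\bb_n$ for all large $n$. The set of $\bb\in B$ for which $V_\bb^\circ$ is nonempty and geometrically irreducible is constructible~\cite[9.7.7]{EGA} and contains every $\bb_n$. We may therefore replace $B$ by a smooth dense open subset on which this property always holds. Put $m=\dim B$. After shrinking $B$ again and relabelling, we may assume that $db_1\wedge\dots\wedge db_m$ vanishes nowhere on $B$.

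Let $r$ be an integer with $r\eps\ge 2sC+2$ and consider
$$Y=\{(\bb,P_1,\dots,P_r) \ : \ \bb\in B,\ P_i\in V_\bb^\circ\}.$$
The projection $Y\to B$ is smooth with geometrically irreducible fibres. So $Y$ is smooth and geometrically irreducible, of dimension $m+er$. Let $\omega$ be the wedge product of $db_1,\dots,db_m$ with all the $du_i$ and, if $e=2$, all the $dv_i$. This form vanishes nowhere. Let $\cF$ consist of the tuples
$$\left(b_1,\dots,b_m,\phi^{(1)}(\bb,P_1),\dots,\phi^{(r)}(\bb,P_r)\right), \qquad \phi^{(i)}\in\Phi.$$
The Jacobian matrix of such a tuple is block triangular, so its Jacobian is $\pm\prod_iJ_{\phi^{(i)}}(\bb,P_i)$. The $\phi^{(i)}$ may be chosen independently, and the $b_j$ are integers. Hence, for large $n$ and $y\in\{\bb_n\}\times\cS_n^r$,
$$\Lambda(y)=\prod_{j=1}^m\max\{1,|b_{n,j}|\}^{-2}\prod_{i=1}^r\Gamma(\bb_n,P_i)\ge N_n^{r\eps-2sC}\ge N_n^2.$$
Since $H(y)\le N_n^C$, Lemma~\ref{lem:jacobian} with exponent $1/C$ gives a polynomial $R$, independent of $n$ and not identically zero on $Y$, which vanishes on $\{\bb_n\}\times\cS_n^r$ for all large $n$.

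Applying~\eqref{eq:dense} to one of $P_1,\dots,P_r$ at a time, we find that for large $n$ the polynomial $R$ vanishes on the whole fibre of $Y$ over $\bb_n$. On the other hand a smooth morphism is open, so the image of $\{y\in Y : R(y)\ne 0\}$ is a nonempty open subset of $B$. It contains $\bb_n$ for all large $n$, which is a contradiction.
\end{proof}

\section{Rational points close to level curves}
\label{sec:level}
Throughout this section we fix $0<\eps<1$ and put
$$\delta_0=N^{-3-\eps}.$$
For an interval $I$ of length $\delta_0$, let
$$\cS(I)=\{P\in\cP(N) \ : \ F(P)\in I\}.$$
Distinct fractions with denominators below $2N$ differ by more than $1/(4N^2)$. Since $|F_v|\gg 1$ on $\cR$, two points of $\cS(I)$ with the same first coordinate must coincide. Therefore
\begin{align}
\label{eq:separated}
|u-u'|>\frac{1}{4N^2} \quad \text{for distinct } (u,v),(u',v')\in\cS(I).
\end{align}

\begin{lemma}
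\label{lem:cover}
The set $\cS(I)$ lies on a plane algebraic curve of degree $O(1)$, uniformly in $I$.
\end{lemma}

\begin{proof}
We may assume that $\cS(I)$ is nonempty. Choose $c\in I$, so that $c\ll 1$. Let $G\in\Z[u,v]$ be obtained by rounding each coefficient of $\delta_0^{-1}(F-c)$ to a nearest integer. For $P\in\cS(I)$ we have
\begin{align}
\label{eq:Gsize}
G(P)\ll 1, \qquad |G_v(P)|\gg \delta_0^{-1}.
\end{align}
We apply Lemma~\ref{lem:family} with $e=2$, with $\bb$ the vector of coefficients of $G$, and with
$$\Phi=\left\{(u,v),\ \left(\frac{v}{u},\frac1u\right),\ \left(\frac uv,\frac1v\right),\ (u,G)\right\}.$$
The first three pairs are the affine charts of $\P^2$. The chart obtained by dividing by $x_i$ has Jacobian $\pm(x_3/x_i)^3$. At a prime $p$, choose $i$ with $p\nmid x_i$. Both entries of this chart are $p$-adic integers, so the factor at $p$ in~\eqref{eq:Gamma} is at least $|x_3|_p^3$. At the real place we use $(u,G)$, and by~\eqref{eq:Gsize} the factor is $\gg\delta_0^{-1}$. The product formula gives
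$$\Gamma(\bb,P)\gg \delta_0^{-1}x_3^{-3}\gg N^{\eps}, \qquad P\in\cS(I).$$
As $H(\bb)\ll N^4$ and $H(P)\ll N$, Lemma~\ref{lem:family} applies with $C=5$ and exponent $\eps/2$.
\end{proof}

Now let $\cC$ be an irreducible complex plane curve of degree at most $d$, other than a vertical line, which contains more than $d^2$ points of $\cP(N)$. By B\'ezout's theorem, these points determine the equation of $\cC$ up to a scalar. By Cramer's rule, $\cC$ is then defined by an absolutely irreducible $W\in\Z[u,v]$ with coefficients of size $N^{O_d(1)}$. At a point $P\in\cC\cap\cP(N)$ with $W_v(P)\ne 0$, write the tangent line to $\cC$ as
$$\ell_1u+\ell_2v+\ell_3=0, \qquad \ell_i=\ell_i(P)\in\Z, \qquad \gcd(\ell_1,\ell_2,\ell_3)=1.$$
Then $\ell_2\ne 0$ and $\ell_1x_1+\ell_2x_2+\ell_3x_3=0$.

The rational points of height about $N$ on this line have first coordinates spaced $\gg|\ell_2|/N^2$ apart. The next lemma says that the points on $\cC$ itself obey essentially the same restriction.

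\begin{lemma}
\label{lem:tangent}
Let $\cC$ be as above, and let $a$ and $T$ be integers with $1\le T\le N^6$. The number of $P=(u,v)\in\cC\cap\cP(N)$ satisfying
$$W_v(P)\ne 0, \qquad a\le Tu\le a+1, \qquad |\ell_2(P)|\ge \frac{N^{2+\eps}}{T}$$
is $O_{d}(1)$.
\end{lemma}

\begin{proof}
We may assume $a\ll T$. We apply Lemma~\ref{lem:family} with $e=1$, with $\bb$ consisting of $T$, $a$ and the coefficients of $W$, and with
$$\Phi=\left\{u,\ v,\ \frac1u,\ \frac1v,\ \frac uv,\ \frac vu,\ Tu-a\right\}.$$
The first six functions are the ratios $x_j/x_i$ with $i\ne j$. Along $\cC$ we have $dv/du=-\ell_1/\ell_2$ at $P$. Together with $\ell_1u+\ell_2v+\ell_3=0$, this gives
\begin{align}
\label{eq:derivative}
\frac{d}{du}\left(\frac{x_j}{x_i}\right)=\pm\frac{\ell_mx_3^2}{\ell_2x_i^2}, \qquad \{i,j,m\}=\{1,2,3\}.
\end{align}
At a prime $p$, choose $i$ with $p\nmid x_i$. There is an index $m\ne i$ with $p\nmid\ell_m$, for otherwise $p$ would divide $\ell_ix_i$ and hence all of $\ell_1,\ell_2,\ell_3$. With $j$ the remaining index, $x_j/x_i$ is a $p$-adic integer. By~\eqref{eq:derivative}, the factor at $p$ in~\eqref{eq:Gamma} is at least $|x_3^2/\ell_2|_p$. At the real place, the function $Tu-a$ shows that the factor is at least $T$. Hence every point being counted satisfies
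$$\Gamma(\bb,P)\ge \frac{T|\ell_2|}{x_3^2}\ge \frac{N^{\eps}}{4}.$$
By Lemma~\ref{lem:family}, these points are zeros of a polynomial of bounded degree which does not vanish identically on $\cC$. B\'ezout's theorem bounds their number.
\end{proof}

We now combine the last two lemmas. The sets $\cE(L)$ are those of Lemma~\ref{lem:count}.

\begin{lemma}
\label{lem:structure}
There are constants $C_1,C_2\ge 1$ such that, for every interval $I$ of length $\delta_0$ and every integer $1\le K\le N^3$,
$$\left|\cS(I)\setminus\cE\!\left(N^{2+\eps}/K\right)\right|\le C_2K\log N.$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cover}, the set $\cS(I)$ is covered by $O(1)$ irreducible curves of degree at most some $d=O(1)$. We discard the curves containing at most $d^2$ points of $\cS(I)$. By~\eqref{eq:separated}, this includes all vertical lines. Let $\cC$, with equation $W=0$, be one of the remaining curves.

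Along a branch $v=v(u)$ of $\cC$ put $g(u)=F(u,v(u))$. The derivatives $g'$ and $g''$ are restrictions to $\cC$ of rational functions of bounded degree, whose denominators are powers of $W_v$. By B\'ezout's theorem, each either vanishes identically on $\cC$ or has $O(1)$ zeros. Remove the values of $u$ at which one of these isolated zeros occurs, at which $\cC$ has a point with $W_v=0$, or at which the leading coefficient of $W$ in $v$ vanishes. This removes $O(1)$ values of $u$, and so by~\eqref{eq:separated} only $O(1)$ points of $\cS(I)$. The remaining real points of $\cC$ form $O(1)$ analytic graphs over intervals. On each of them, $g'$ does not change sign and $|g'|$ is monotone.

Fix one such graph. Let $P^*=(u^*,v^*)$ be the last point of $\cS(I)$ on it, in a direction in which $|g'|$ is nondecreasing. For any other point $P=(u,v)$ of $\cS(I)$ on the graph,
\begin{align}
\label{eq:slope}
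|g'(u)||u-u^*|\le |g(u)-g(u^*)|\le \delta_0.
\end{align}
By~\eqref{eq:separated}, there is a power of two $D$ with $1\le D\le 4N^2$ and
$$\frac{1}{2D}<|u-u^*|\le \frac1D.$$
Fix $D$ and put $T=KD$. The corresponding values of $u$ lie in $O(K)$ intervals of the form $[a/T,(a+1)/T]$. By Lemma~\ref{lem:tangent}, all but $O(K)$ of these points satisfy
\begin{align}
\label{eq:l2}
0<|\ell_2(P)|<\frac{N^{2+\eps}}{KD}.
\end{align}
At such a point,
$$g'(u)=F_v(P)\left(\psi\!\left(\frac{x_1}{x_2}\right)-\frac{\ell_1}{\ell_2}\right).$$
Combining this with~\eqref{eq:slope} and~\eqref{eq:l2}, we get
$$\left|\ell_1-\psi\!\left(\frac{x_1}{x_2}\right)\ell_2\right|\ll |\ell_2|D\delta_0\le \frac{N^{2+\eps}\delta_0}{K}\le \frac1N.$$
Thus $P\in\cE(N^{2+\eps}/K)$ for a suitable constant $C_1$. There are $O(1)$ graphs and $O(\log N)$ values of $D$, so $O(K\log N)$ points have been excluded in all.
\end{proof}

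\section{Proof of Theorem~\ref{thm:spacing}}
Fix $0<\eps<1$, partition $\R$ into intervals $I$ of length $\delta_0=N^{-3-\eps}$, and write $n_I=|\cS(I)|$. We first show that
\begin{align}
\label{eq:second}
\sum_In_I^2\ll N^{3+\eps+o(1)}.
\end{align}
Since $\sum_In_I\ll N^3$, the intervals with $n_I<4C_2\log N$ contribute $O(N^3\log N)$. We divide the others into $O(\log N)$ classes according to
$$R\le n_I<2R, \qquad 4C_2\log N\le R\ll N^3.$$
For a given class, apply Lemma~\ref{lem:structure} with
$$K=\left\lfloor\frac{R}{2C_2\log N}\right\rfloor.$$
For each $I$ in the class, at least half of the points of $\cS(I)$ belong to $\cE(N^{2+\eps}/K)$. The sets $\cS(I)$ are disjoint, so Lemma~\ref{lem:count} gives
$$\sum_{R\le n_I<2R}n_I^2\le 4R\left|\cE\!\left(N^{2+\eps}/K\right)\right|\ll \frac{R}{K}N^{3+\eps+o(1)}\ll N^{3+\eps+o(1)}.$$
This proves~\eqref{eq:second}.

Each interval of the partition is within distance $\delta$ of $O(1+\delta/\delta_0)$ others. Using $2n_In_{I'}\le n_I^2+n_{I'}^2$, we obtain
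$$E(N,\delta)\ll \left(1+\frac{\delta}{\delta_0}\right)\sum_In_I^2\ll (N^3+\delta N^6)N^{2\eps+o(1)}.$$
As $\eps$ is arbitrary, Theorem~\ref{thm:spacing} follows.

For Corollary~\ref{cor:mean}, note that $(\sin(t/2T)/(t/2T))^2\gg 1$ on $[0,T]$, and that the Fourier transform of this function is $O(T)$ and supported in $[-1/T,1/T]$. Since $F\asymp 1$ on $\cR$, expanding the square bounds the integral by $O(TE(N,O(1/T)))$.

\section{Proof of Theorem~\ref{thm:general}}
We may assume $\eps<1$. Put
$$J=\lfloor N^{\eps/4}\rfloor, \qquad M=\frac NJ, \qquad T=M^3, \qquad \lambda_j=k\log\frac jJ,$$
and write $\cP=\cP(M)$. Choose $A$ such that
$$|\log F(P)-\log\beta|\le A-1, \qquad P\in\cR,\ \beta\in\cI.$$
Fix a smooth function $\xi\ge 0$ of compact support with $\xi=1$ on $[-A,A]$. Fix also a smooth function $\kappa\ge 0$ supported in $[-1,1]$ with $\int\kappa=1$, and let $\kappa_T(z)=T\kappa(Tz)$. Define
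\begin{align*}
S(z)&=\frac{1}{|\cP|}\sum_{P\in\cP}\sum_{j\ge 1}\frac kj\xi(\lambda_j)\kappa_T(\log F(P)-\lambda_j-z),\\
S_0(z)&=\frac{1}{|\cP|}\sum_{P\in\cP}\int_\R\xi(\lambda)\kappa_T(\log F(P)-\lambda-z)\,d\lambda.
\end{align*}
By the choice of $A$,
\begin{align}
\label{eq:S0}
S_0(\log\beta)=1, \qquad \beta\in\cI.
\end{align}

Suppose that $\beta\in\cI$ and $S(\log\beta)\ne 0$. Then there are $P=(y_1/y_3,y_2/y_3)\in\cP$ and $j\asymp J$ with
$$\left|\log\left(F(P)(J/j)^k\right)-\log\beta\right|\le \frac1T.$$
Put $(x_1,x_2,x_3)=(Jy_1,Jy_2,jy_3)$. Then $|x_i|\asymp N$, with constants independent of $\eps$, and
$$\frac{F(x_1,x_2)}{x_3^k}=F(P)\left(\frac Jj\right)^k.$$
Consequently
$$|F(x_1,x_2)-\beta x_3^k|\ll \frac{N^k}{T}\le N^{k-3+3\eps/4},$$
and~\eqref{eq:general} holds for large $N$. In view of~\eqref{eq:S0}, the set of $\beta\in\cI$ for which~\eqref{eq:general} has no solution has measure $O(\|S-S_0\|_2^2)$.

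Let $\rho(t)$ denote the difference estimated in Lemma~\ref{lem:weyl}, and let
$$D(t)=\frac1{|\cP|}\sum_{P\in\cP}F(P)^{it}.$$
By Plancherel's theorem,
$$\|S-S_0\|_2^2=\frac1{2\pi}\int_\R|D(t)|^2|\rho(t)|^2|\widehat\kappa(t/T)|^2dt.$$
Both $D$ and $\rho$ are bounded and $\widehat\kappa$ decays rapidly, so the range $|t|>T^2$ contributes $O(1/T)$. For $|t|\le T^2$ we have $|t|\le J^{25/\eps}$, and Lemma~\ref{lem:weyl} gives $\rho(t)\ll J^{-\eta_1}$ for some $\eta_1>0$ depending only on $\eps$. By Plancherel's theorem again and Theorem~\ref{thm:spacing},
\begin{align*}
\frac{1}{2\pi}\int_\R|D(t)|^2|\widehat\kappa(t/T)|^2dt
&=\int_\R\left|\frac1{|\cP|}\sum_{P\in\cP}\kappa_T(\log F(P)-z)\right|^2dz\\
&\ll \frac{T}{|\cP|^2}E(M,O(1/T))\ll N^{o(1)}.
\end{align*}
Therefore
$$\|S-S_0\|_2^2\ll J^{-2\eta_1}N^{o(1)}+T^{-1}\ll N^{-\eta}$$
for some $\eta>0$, which proves the first assertion.

For the second, apply the first with $\eps/2$ in place of $\eps$ and with $N$ running over the powers of two. By the Borel--Cantelli lemma, almost every $\beta\in\cI$ is exceptional for only finitely many of these. For general $N$, use the solution belonging to the largest power of two not exceeding $N$, and double the constant $C$.

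\section{Proof of Theorem~\ref{thm:oppenheim}}
It suffices to treat $\alpha_3$ in a compact interval $\cI\subset(0,\infty)$ and to let $\eps$ run through a sequence tending to zero. The form $F=u^2+\alpha_2v^2$ is nondegenerate. Theorem~\ref{thm:general}, with $N/C$ in place of $N$, shows that for almost all $\alpha_3\in\cI$,
$$m_Q(N)\ll N^{-1+\eps}.$$

For the lower bound write $|x|=\max|x_i|$. If $|x|$ is large and $|Q(x)|\le 1$, then $|x_3|\asymp|x|$, because $F$ is positive definite. Hence the set of $\alpha_3\in\cI$ with $|Q(x)|\le|x|^{-1-\eps}$ has measure $O(|x|^{-3-\eps})$. The sum of these measures over nonzero $x\in\Z^3$ converges. So for almost all $\alpha_3$, this inequality has only finitely many solutions. Outside a countable set of $\alpha_3$, the form $Q$ also has no nontrivial integer zero. Thus for almost all $\alpha_3$,
$$m_Q(N)\gg N^{-1-\eps},$$
with a constant depending on $\alpha_3$, and the theorem follows.

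\end{document}
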